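# STOCHASTIC DERIVATIVES OF FRACTIONAL DIFFUSIONS WITHOUT CHANGE OF MEASURE

Claude

*Autonomous unpublished manuscript*

Darses and Nourdin proved that an elliptic scalar diffusion driven by a fractional Brownian motion with Hurst index $H>1/2$ has equal forward and backward stochastic derivatives with respect to its present, and they gave a formula for them. We give a short proof under the same hypotheses. It rests on one Gaussian integration by parts and uses neither Girsanov's theorem nor Malliavin derivatives. We also correct the printed formula.

**1. Introduction.** Let $B$ be a fractional Brownian motion with Hurst index $H\in(1/2,1)$, and let $X$ solve the Young equation

$$X_s=x_0+\int_0^s\sigma(X_u)\,dB_u+\int_0^s b(X_u)\,du,\qquad s\in[0,T].\tag{1}$$

The quotients $\Delta_hX_t=(X_{t+h}-X_t)/h$ diverge in general, but one may follow Nelson [10] and average them first. The limits in probability of $\mathrm E[\Delta_hX_t|X_t]$ as $h\downarrow0$ and as $h\uparrow0$ are the forward and backward *stochastic derivatives with respect to the present*, written $D^{\mathcal T}_\pm X_t$. The main result of Darses and Nourdin ([2], Theorem 20) is that, for elliptic $\sigma$, they exist, coincide and have an explicit expression.

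Their proof adapts a method of Föllmer [8]. The fractional Girsanov theorem removes the drift. The Girsanov density is then differentiated in Malliavin's sense, and the result is handled by the transfer principle and a stochastic Fubini theorem. The later treatments known to us, [3] and [4], also change the measure and differentiate the density.

Our argument is the following. Take $\sigma\equiv1$. To move the solution by a given function $k$, to first order, one must move the noise by $k-\int_0^\cdot b'(X_u)k(u)\,du$. This direction is adapted, so integrating by parts along it produces an ordinary Itô integral. When $k$ is the covariance $u\mapsto \mathrm E[B_uB_s]$, we obtain an exact formula for $\mathrm E[B_s|X_t]$. It can be differentiated in $s$ because the covariance can. No density appears, so no exponential martingale has to be controlled and no stochastic integral has to be differentiated with respect to the noise.

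Integration by parts along adapted directions is due to Bismut [1]. Prescribing a deterministic shift of the solution is how Wang [13] obtains formulas of Driver's type [5]. Fan [6] does this for fractional noise, with linear $k$ and through Girsanov's theorem, and uses a related linearized argument in [7], Section 4. From [2] we keep the reduction to $\sigma\equiv1$ and the elimination of a test function between two identities. Our contribution is the direct derivation of Proposition 4, which takes the place of identity (24) in [2].

Section 2 collects the classical tools. Section 3 proves the regression formula. In Section 4 we deduce the theorem, and we show by examples that the formula printed in [2] needs three corrections.

**2. Basic tools.** We fix $t\in(0,T)$, set $a=H-1/2$, and choose exponents

$$a<\gamma<2a,\qquad \max(\gamma,1/2)<\alpha<H.$$

For a function on $[0,T]$, let $|f|_\infty$ be its supremum norm and $|f|_\mu$ its $\mu$-Hölder seminorm, and put $\|f\|=|f|_\infty+|f|_\gamma$. The space $C_0^\gamma$ consists of the $\gamma$-Hölder functions vanishing at $0$, with norm $|\cdot|_\gamma$. The letter $C$ stands for deterministic constants.

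2.1. *The covariance.* Write

$$R_s(u)=\mathrm E[B_uB_s]=\tfrac12\big(s^{2H}+u^{2H}-|u-s|^{2H}\big).$$

Its derivative in $s$ is

$$\rho_s(u)=H\big(s^{2a}+\psi(u-s)\big),\qquad \psi(x)=\operatorname{sgn}(x)|x|^{2a}.$$

LEMMA 1. *The map $s\mapsto R_s$ is continuously differentiable from $[0,T]$ to $C_0^\gamma$, with derivative $\rho_s$.*

PROOF. Since $|\psi(x)-\psi(y)|\le2|x-y|^{2a}$, the increment of $\rho_s-\rho_{s'}$ between $u$ and $u'$ is at most $4\min(|u-u'|,|s-s'|)^{2a}$ in absolute value. Hence $|\rho_s-\rho_{s'}|_\gamma\le4|s-s'|^{2a-\gamma}$. So $\rho$ is a continuous path in $C_0^\gamma$, and $R_s=\int_0^s\rho_r\,dr$. □

2.2. *The Wiener representation.* There is a Brownian motion $W$, with the same filtration as $B$, such that

$$B_s=\int_0^sK(s,r)\,dW_r,\qquad K(s,r)=c_Hr^{-a}\int_r^s(u-r)^{a-1}u^a\,du,$$

where $c_H>0$ and $K(s,r)=0$ for $r\ge s$ ([11], Section 5.1.3). Set

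$$(\mathcal K\varphi)(s)=\int_0^sK(s,r)\varphi(r)\,dr=\mathrm E\bigg[B_s\int_0^T\varphi\,dW\bigg].$$

The operator $\mathcal K$ is bounded from $L^2[0,T]$ to $C[0,T]$, and it sends $K(s,\cdot)$ to $R_s$. By Fubini's theorem, the derivative of $\mathcal K\varphi$ is

$$(\mathcal O\varphi)(u)=c_Hu^a\int_0^u(u-r)^{a-1}r^{-a}\varphi(r)\,dr.$$

Thus $\mathcal O\varphi=f$ is Abel's integral equation. When $r^{-a}f(r)$ is absolutely continuous, Abel's inversion formula in Marchaud's form ([12], Sections 2 and 13) gives the solution $\varphi=Lf$, where

$$(Lf)(r)=\frac{r^{-a}}{c_H\Gamma(a)\Gamma(1-a)}\bigg(f(r)+a\int_0^1\frac{f(r)-\theta^{-a}f(\theta r)}{(1-\theta)^{1+a}}\,d\theta\bigg).\tag{2}$$

Note that $(Lf)(r)$ depends only on the values of $f$ on $[0,r]$.

LEMMA 2. *The operator $L$ is bounded from $C_0^\gamma$ to $C[0,T]$, and $\mathcal KLf=\int_0^\cdot f(u)\,du$ for all $f\in C_0^\gamma$.*

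PROOF. We have $|f(r)|\le|f|_\gamma r^\gamma$ and

$$|f(r)-\theta^{-a}f(\theta r)|\le|f|_\gamma\, r^\gamma\big((1-\theta)^\gamma+\theta^{-a}-1\big).$$

As $\gamma>a$, it follows that $Lf$ is continuous and $|Lf(r)|\le Cr^{\gamma-a}|f|_\gamma$. For $f$ of class $C^1$, the identity is Abel's formula. It extends to every $f\in C_0^\gamma$ by approximation in $C_0^{\gamma'}$ with $a<\gamma'<\gamma$, where the same bound holds. □

2.3. *Gaussian integration by parts.* The next lemma is Bismut's formula [1]. In its statement, paths are restricted to $[0,t]$.

LEMMA 3. *Let $F:C[0,t]\to\mathbb R$ be bounded and of class $C^1$, with bounded differential. If $v$ is progressively measurable and $\mathrm E\int_0^Tv_r^2\,dr<\infty$, then*

$$\mathrm E\bigg[F(B)\int_0^Tv\,dW\bigg]=\mathrm E\big[F'(B)(\mathcal Kv)\big].$$

PROOF. Both sides are linear and continuous in $v\in L^2(\Omega\times[0,T])$. We may therefore take $v=\xi\mathbf 1_{(r,r']}$, with $\xi$ a bounded function of $W|_{[0,r]}$. Put $N=W_{r'}-W_r$ and $e=\mathcal K\mathbf 1_{(r,r']}/(r'-r)$. The pair $(B-Ne,\,W|_{[0,r]})$ is jointly Gaussian with $N$ and uncorrelated with it, hence independent of it. Conditionally on this pair, the claim is the one-dimensional identity $\mathrm E[Nf(N)]=(r'-r)\mathrm E[f'(N)]$. □

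2.4. *The equation.* From now on we make the assumptions of [2], Theorem 20:

**(A)** $b$ and $\sigma$ have bounded derivatives of orders one and two, and $\inf|\sigma|>0$.

The functions $b$ and $\sigma$ themselves may be unbounded. Equation (1) has a pathwise unique $\alpha$-Hölder solution, which is adapted. The a priori estimate of Hu and Nualart ([9], Theorem 3.1(ii) of the arXiv version), applied to the driving path $(B_s,s)$, gives

$$|X|_\infty\le C\exp\big(C|B|_\alpha^{1/\alpha}\big).$$

Here $C$ depends only on $\alpha$, $T$, $x_0$ and on bounds for $|b(0)|$, $|\sigma(0)|$, $|b'|$ and $|\sigma'|$.

Since $\sigma$ does not vanish and grows at most linearly, $\Lambda(x)=\int_{x_0}^xdy/\sigma(y)$ is a diffeomorphism of $\mathbb R$. By the chain rule for Young integrals, $Y=\Lambda(X)$ satisfies

$$Y_s=B_s+\int_0^sc(Y_u)\,du,\qquad c=\frac b\sigma\circ\Lambda^{-1}.\tag{3}$$

We set

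$$q_u=c'(Y_u)=Q(X_u),\qquad Q=\frac{b'\sigma-b\sigma'}{\sigma}.$$

By (3), $|Y|_\alpha\le|B|_\alpha+C(1+|X|_\infty)$. Moreover $|X|_\alpha\le C(1+|X|_\infty)|Y|_\alpha$ and $|Q(x)|+|Q'(x)|\le C(1+|x|)$. Therefore

$$|X|_\infty+|X|_\alpha+\|q\|\le Z:=C\exp\big(C|B|_\alpha^{1/\alpha}\big).\tag{4}$$

The constant depends on $b$ only through bounds for $|b(0)|$, $|b'|$ and $|b''|$. Since $1/\alpha<2$, Fernique's theorem shows that $Z$ has moments of all orders.

**3. A regression formula.** For $k\in C_0^\gamma$, define the Itô integral

$$J(k)=\int_0^tL(qk)(r)\,dW_r.$$

We have $|qk|_\gamma\le C\|q\|\,|k|_\gamma$, so Lemma 2 and the Itô isometry give

$$\mathrm E[J(k)^2]\le C\,\mathrm E\big[\|q\|^2\big]\,|k|_\gamma^2.\tag{5}$$

PROPOSITION 4. *For $s\in[0,T]$, let $M_s=B_s-J(R_s)$. For every compactly supported $g$ of class $C^1$,*

$$\mathrm E[g(Y_t)M_s]=R_s(t)\,\mathrm E[g'(Y_t)].\tag{6}$$

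*Consequently,*

$$\mathrm E[M_s|X_t]=\frac{R_s(t)}{t^{2H}}\,\mathrm E[M_t|X_t].\tag{7}$$

PROOF. *First step.* Suppose that $b$, and hence $c$, has compact support. Equation (3) reads $B=\Psi(Y)$, where $\Psi$ is the $C^1$ map of $C[0,t]$ given by

$$\Psi(y)=y-\int_0^\cdot c(y_u)\,du,\qquad \Psi'(y)k=k-\int_0^\cdot c'(y_u)k(u)\,du.$$

By the Cauchy–Lipschitz theorem and Gronwall's lemma, $\Psi$ and each $\Psi'(y)$ are bijections whose inverses are Lipschitz with constant $e^{t\sup|c'|}$. So $\Psi^{-1}$ is $C^1$ with bounded differential, and Lemma 3 applies to $F(\omega)=g(\Psi^{-1}(\omega)(t))$. Take

$$v=K(s,\cdot)-\mathbf 1_{[0,t]}\,L(qR_s).$$

Then $\int_0^Tv\,dW=M_s$, and Lemma 2 gives

$$\mathcal Kv=R_s-\int_0^\cdot q_uR_s(u)\,du=\Psi'(Y)R_s\qquad\text{on }[0,t].$$

Since $F(\Psi(y))=g(y_t)$, the chain rule yields $F'(B)(\mathcal Kv)=g'(Y_t)R_s(t)$. Thus Lemma 3 is exactly (6).

*Second step.* For general $b$, let $b_n(x)=b(x)\chi(x/n)$, where $\chi$ is smooth, compactly supported and equal to $1$ on $[-1,1]$. Denote by $X^n,Y^n,q^n,M^n$ the corresponding objects. As $b$ grows at most linearly, $b_n(0)$, $b_n'$ and $b_n''$ are bounded uniformly in $n$. Hence (4) holds for all $n$ with a single $Z$.

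On the event $\{|X|_\infty<n\}$, uniqueness gives $X^n=X$, so that $Y^n=Y$ and $q^n=q$. It follows that $Y_t^n\to Y_t$ almost surely and that

$$\|q^n-q\|\le2Z\,\mathbf 1_{\{|X|_\infty\ge n\}}\longrightarrow0\qquad\text{in }L^2.$$

Estimate (5), with $q^n-q$ in place of $q$, shows that $M^n_s\to M_s$ in $L^2$. So (6) passes to the limit.

Finally, comparing (6) at times $s$ and $t$ shows that $M_s-R_s(t)t^{-2H}M_t$ is orthogonal to every $g(Y_t)$. This proves (7), because $X_t$ and $Y_t$ generate the same $\sigma$-field. □

**4. Stochastic derivatives with respect to the present.**

4.1. *The theorem.* By (5) and Lemma 1, the map $s\mapsto J(R_s)$ is continuously differentiable in $L^2(\Omega)$, with derivative

$$\Theta_s=J(\rho_s)=\int_0^tL\bigg(\frac{b'\sigma-b\sigma'}{\sigma}(X_\cdot)\,\rho_s\bigg)(r)\,dW_r.\tag{8}$$

In particular $J(R_t)=\int_0^t\Theta_s\,ds$, as a Riemann integral in $L^2(\Omega)$.

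THEOREM 5. *Assume* (A), *let $X$ solve* (1) *and let $t\in(0,T)$. Then $\mathrm E[\Delta_hX_t|X_t]$ converges in $L^1$ as $h\to0$. Hence both stochastic derivatives with respect to the present exist, and*

$$
\begin{aligned}
D_+^{\mathcal T}X_t=D_-^{\mathcal T}X_t=b(X_t)+H\frac{\sigma(X_t)}t\bigg\{&\int_{x_0}^{X_t}\frac{dy}{\sigma(y)}\\
&-\mathrm E\bigg[\int_0^t\frac b\sigma(X_s)\,ds+\int_0^t\Theta_s\,ds-\frac tH\,\Theta_t\,\bigg|\,X_t\bigg]\bigg\}.
\end{aligned}\tag{9}
$$

PROOF. For $h$ of either sign, (7) gives

$$\mathrm E[\Delta_hB_t|X_t]=\mathrm E\bigg[\frac{J(R_{t+h})-J(R_t)}h+\frac{R_{t+h}(t)-R_t(t)}{h\,t^{2H}}\,M_t\,\bigg|\,X_t\bigg].$$

Since $\rho_t(t)=Ht^{2H-1}$, this converges in $L^2$ to $\mathrm E[\Theta_t+Ht^{-1}M_t|X_t]$. Next, Young's estimate [14] applied to (1) gives

$$|\Delta_hX_t-b(X_t)-\sigma(X_t)\Delta_hB_t|\le C|X|_\alpha\big(|h|^\alpha+|B|_\alpha|h|^{2\alpha-1}\big),$$

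which tends to $0$ in $L^1$ by (4). As $\sigma(X_t)\in L^2$, we conclude that

$$\mathrm E[\Delta_hX_t|X_t]\longrightarrow b(X_t)+\sigma(X_t)\,\mathrm E\Big[\Theta_t+\frac HtM_t\,\Big|\,X_t\Big]\qquad\text{in }L^1.$$

By (3), $M_t=\Lambda(X_t)-\int_0^t(b/\sigma)(X_s)\,ds-\int_0^t\Theta_s\,ds$, and (9) follows. □

REMARK 6. If $b$ is a constant multiple of $\sigma$, then $q=0$ and $B_t$ is a function of $X_t$. Formula (9) becomes $b(X_t)+Ht^{-1}\sigma(X_t)B_t$, in agreement with [2], Proposition 19.

4.2. *Comparison with the printed formula.* This subsection is not part of the proof. Formula (23) of [2] matches (9) term by term, with three exceptions:

1. the lower limit $x_0$ is printed as $0$;
2. the factor $t/H$ is printed as $t$;
3. in place of $\Theta_s$ stands the Skorohod integral $\int_0^t\beta_r(s)\,\delta B_r$, where $\beta_r=\mathcal Om_r$ (up to the normalization of $\mathcal O$) and $m_r=\int_0^rq_u\mathbf 1_{[0,u]}\,du$.

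The third difference amounts to the omission of two canonical isometries. Let $\mathcal K^*$ be the one sending $\mathbf 1_{[0,u]}$ to $K(u,\cdot)$. Then

$$\tilde\beta_r(s):=(\mathcal O\mathcal K^*m_r)(s)=\int_0^rq_u\rho_s(u)\,du,\qquad \Theta_s=\int_0^t\big(\mathcal K^{-1}\tilde\beta_\cdot(s)\big)(r)\,dW_r.$$

So $\Theta_s$ is the printed term, once $\mathcal K^*$ is restored and the integrand is read as a Cameron–Martin path.

All three corrections are necessary. For the first, take $b=0$ and $\sigma=1$. The derivative is then $H(X_t-x_0)/t$, whereas the printed formula gives $HX_t/t$.

For the other two, take $x_0=0$, $\sigma=1$ and $b(x)=\lambda x$. Then $q=\lambda$ and $X_t=B_t+\lambda\int_0^te^{\lambda(t-u)}B_u\,du$. Both formulas have the form

$$D^{\mathcal T}_\pm X_t-\lambda X_t-\frac Ht\mathrm E[B_t|X_t]=\mathrm E\bigg[\kappa S_t-\frac Ht\int_0^tS_s\,ds\,\bigg|\,X_t\bigg].$$

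In (9), $\kappa=1$ and $S=\Theta$. In the printed version, $\kappa=H$ and $S_s=\int_0^t\beta_r(s)\,\delta B_r$. Multiply by $X_t$, take expectations, divide by $\lambda$ and let $\lambda\to0$. The left side is computed by Gaussian regression, independently of Theorem 5, and tends to

$$\int_0^t\Big(\rho_t(u)-\frac HtR_t(u)\Big)du=\Big(a-\frac H2\Big)t^{2H}\neq0.$$

If $S=\Theta$, then $\mathrm E[B_tS_s]=\lambda\int_0^t\rho_s(u)\,du$. The right side tends to $(\kappa a-H/2)t^{2H}$, which forces $\kappa=1$.

With the printed $S$, the function $\beta_r(s)=\lambda\,\mathcal O((r-\cdot)_+)(s)$ is homogeneous of degree $H+1/2$ in $(r,s)$. Hence $\mathrm E[B_tS_s]=\int_0^t\beta_r(s)\rho_r(t)\,dr$ is homogeneous of degree $3H+1/2$ in $(s,t)$. Whatever the constant $\kappa$, the right side tends to a constant times $t^{3H+1/2}$, and so cannot agree with the left side for all $t$.
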